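\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sq}{\subseteq}
\newcommand{\Mustata}{Musta\c{t}\u{a}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\BSR}{BSR}
\DeclareMathOperator{\str}{str}

\title{Bernstein--Sato roots modulo $p^m$: an elementary proof}
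\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bitoun and Quinlan-Gallego proved that a nonzerodivisor in a polynomial ring over $\Z/p^m$ has finitely many Bernstein--Sato roots, that they are rational, that the negative ones are the roots of its reduction modulo $p$, and that the others are integer translates of these. We give a short, self-contained proof, valid over every artinian local ring of residue characteristic $p$. It needs no lift of Frobenius, no Frobenius descent and no test ideals, and it proves the case of a field along the way.
\end{abstract}

\maketitle

\section{Introduction}

Let $f \in \C[x_1,\dots,x_n]$ be nonzero. The polynomials $b(s)$ for which
\begin{equation}\label{eq-classical}
P(s) f^{s+1} = b(s) f^s
\end{equation}
can be solved by a differential operator $P(s)$, polynomial in $s$, form a nonzero ideal of $\C[s]$. Its monic generator is the Bernstein--Sato polynomial $b_f(s)$, and Kashiwara showed that it vanishes only at negative rational numbers \cite{Kas76}.

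Malgrange described $b_f(s)$ through a module $N_f$ built from the graph of $f$ \cite{Mal83}. \Mustata{} \cite{Mus09} and Bitoun \cite{Bit18} carried this module over to characteristic $p$, where it becomes a sheaf on the $p$-adic integers $\Z_p$. Its support is the set $\BSR(f)$ of Bernstein--Sato roots. The theory in characteristic $p$ now covers ideals \cite{QG21,TXZ24}, singular rings \cite{JNBQG23} and unit $F$-modules \cite{Tak26}. Bitoun and Quinlan-Gallego extended it to coefficient rings such as $\Z/p^{m+1}$, and the purpose of this note is to give a simpler proof of their main result.

\begin{theorem}[\textit{cf.} {\cite[Theorems 1.3 and 1.4]{BQG25}}]\label{thm-main}
Let $V$ be an artinian local ring whose residue field $\KK$ has characteristic $p>0$. Let $f \in V[x_1,\dots,x_n]$ be a nonzerodivisor, with image $f_0 \in \KK[x_1,\dots,x_n]$. Then:
\begin{enumerate}
\item $\BSR(f)$ is finite;
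\item $\BSR(f) \sq \Z_{(p)}$;
\item the negative elements of $\BSR(f)$ are exactly the elements of $\BSR(f_0)$;
\item $\BSR(f)+\Z = \BSR(f_0)+\Z$.
\end{enumerate}
\end{theorem}

In \cite[Section 4]{BQG25} this is proved when $V$ has a bijective lift of Frobenius, and we know of no other proof when $V$ is not a field. The stalks of $N_f$ are computed there by matching bases in two direct systems, and are then converted into $\nu$-invariants by Frobenius descent. Rationality is obtained by passing to a $p$-power of $f$. Parts (iii) and (iv) require further arguments, which rest on Bitoun's theorem \cite{Bit18} and on a generation theorem of Blickle, \Mustata{} and Smith \cite[Theorem 2.11]{BMS09}.

Two observations shorten the proof. The first is that the generator of $N_f$ is the generating series of the powers of $f$:
\begin{equation}\label{eq-series}
\frac{1}{f-t} = \sum_{s<0} f^s\, t^{-1-s}.
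\end{equation}
Comparing coefficients shows that $\alpha$ fails to be a root precisely when a single operator sends $f^{s+1}$ to $f^s$ for all integers $s$ that are $p$-adically close to $\alpha$ (Proposition~\ref{prop-criterion}). The second is that Nakayama's lemma can be applied before anything is known about rationality. It gives
\begin{equation}\label{eq-sandwich}
\BSR(f_0) \sq \BSR(f) \sq \BSR(f_0)+\Z_{\geq 0}
\end{equation}
(Proposition~\ref{prop-sandwich}). Parts (ii), (iii) and (iv) all follow from \eqref{eq-sandwich} once the roots of $f_0$ are known to be rational numbers in $[-1,0)$. We prove this last fact directly, so neither of the two theorems quoted above is needed. The bound on strengths in \cite[Theorem 1.5]{BQG25} is recovered in Corollary~\ref{cor-strength}.

Several ingredients are adapted from earlier work. The criterion for being a root is equivalent to \cite[Theorem 3.17(b)]{BQG25}, which in characteristic $p$ is in \cite{JNBQG23}; only our derivation of it differs. The degree count behind finiteness comes from \cite{AMBL05,BMS08} and is that of \cite[Lemma 4.1]{BQG25}, here without descent. Nakayama's lemma is applied to rational exponents in \cite[Corollary 4.10 and Theorem 4.15]{BQG25}. Over a field, the passage from a root $\alpha$ to a root $p\alpha+i$ is taken from \cite{JNBQG23}, and Takeuchi \cite[Section 2]{Tak26} uses it in the form closest to ours, as the surjectivity of the digit shift on the set of roots.

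\section{Preliminaries and notation}

The following notation is in force throughout.

\begin{setup}
Let $(V,\fm,\KK)$ be a commutative artinian local ring of residue characteristic $p>0$, and fix $m\geq0$ with $\fm^{m+1}=0$. Let $R := V[x_1,\dots,x_n]$ and $R_0 := R/\fm R$. Let $f\in R$ be a nonzerodivisor and $f_0\in R_0$ its image. The letter $q$ always denotes a power of $p$.
\end{setup}

We have $f_0\neq0$, since otherwise the last nonzero power of $\fm$ would kill $f$. Whatever we prove for $f$ therefore holds for $f_0$ as well.

Put $S_q := V[x_1^q,\dots,x_n^q]$ and $\cD_q := \End_{S_q}(R)$. The monomials $x^\mu$ with $0\leq\mu_i<q$ are a basis of $R$ over $S_q$. We write $\pi_\mu\colon R\to S_q$ for the coordinate maps and regard them as elements of $\cD_q$.

Grothendieck's ring of differential operators $\cD_R$ consists of the elements of the $R\otimes_V R$-module $\End_V(R)$ that are killed by a power of each $x_i\otimes1-1\otimes x_i$. The next lemma is well known; compare \cite[Section 2]{BQG25}.

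\begin{lemma}\label{lemma-level}\leavevmode
\begin{enumerate}
\item We have $g^{qp^m}\in S_q$ for every $g\in R$.
\item We have $\cD_R=\bigcup_q\cD_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the binomial theorem, taking $p$-th powers turns a congruence modulo $p^j$, $j\geq1$, into one modulo $p^{j+1}$. As $p^{m+1}=0$, two elements of a commutative $V$-algebra that agree modulo $p$ have the same $p^m$-th power. This proves (i), because $g^q$ agrees modulo $p$ with an element of $S_q$.

For $u := x_i\otimes1$ and $v := 1\otimes x_i$, the same remark gives
\[
(u-v)^{qp^m}=(u^q-v^q)^{p^m},\qquad u^{qp^m}=\bigl(v^q+(u-v)^q\bigr)^{p^m}.
\]
Thus $u^q-v^q$ divides $(u-v)^{qp^m}$, and $(u-v)^q$ divides $u^{qp^m}-v^{qp^m}$. So an endomorphism is killed by a power of $u-v$ if and only if it is killed by some $u^q-v^q$, that is, commutes with some $x_i^q$. This proves (ii).
\end{proof}

Part (ii) shows that reduction $\cD_R\to\cD_{R_0}$ is surjective: one lifts the entries of a matrix in the basis $x^\mu$. By part (i), the extension of $P\in\cD_q$ to $R[f^{-1}]$ commutes with $f^{qp^m}$. Hence, for $s\in\Z$,
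\begin{equation}\label{eq-periodic}
f^{-s}P(f^{s+1}) \text{ depends only on the class of $s$ modulo } qp^m.
\end{equation}

\section{Definition of the roots and a functional equation}

\subsection{The module $N_f$}

We recall the construction of \cite[Section 3.2]{BQG25}. Grade $R[t]$ by the degree in $t$, and let $\cE\sq\cD_{R[t]}$ be the subring of operators of degree zero. Any $V$-linear endomorphism of $R[t]$ of degree zero has the form
\begin{equation}\label{eq-action}
\sum_{s<0} g_s\,t^{-1-s}\longmapsto\sum_{s<0}P_s(g_s)\,t^{-1-s},\qquad P_s\in\End_V(R),
\end{equation}
where $s$ runs over the negative integers. It is $S_q[t^q]$-linear exactly when every $P_s$ lies in $\cD_q$ and depends only on $s$ modulo $q$. By Lemma~\ref{lemma-level}(ii) for $R[t]$, this identifies $\cE$ with the ring of locally constant functions $\Z_p\to\cD_R$. The $V$-valued functions form a central subring $C$, and each $\alpha\in\Z_p$ gives a maximal ideal $\fm_\alpha := \{\phi\in C\mid\phi(\alpha)\in\fm\}$.

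\begin{definition}
Let $\delta$ be the class of $(f-t)^{-1}$ in the $\cD_{R[t]}$-module
\[
H_f := R[t,f^{-1},(f-t)^{-1}]\big/R[t,f^{-1}],
\]
and put $N_f := \cE\delta/\cE f\delta$. Write $(N_f)_\alpha$ for the localization of $N_f$ at $\fm_\alpha$. The set of \emph{Bernstein--Sato roots}, or simply roots, of $f$ is $\BSR(f) := \{\alpha\in\Z_p\mid(N_f)_\alpha\neq0\}$.
\end{definition}

\subsection{Characterization by integer powers}

We say that a statement holds \emph{for $s$ near $\alpha$} if it holds for all integers $s$ in some $p$-adic ball around $\alpha$. Define
\[
L_\alpha(f) := \bigl\{g\in R[f^{-1}] \bigm| \text{some } P\in\cD_R \text{ satisfies } P(f^{s+1})=gf^s \text{ for $s$ near $\alpha$}\bigr\}.
\]
By \eqref{eq-periodic}, every $P\in\cD_R$ yields exactly one such $g$, and $g$ depends $R$-linearly on $P$. So $L_\alpha(f)$ is an $R$-module and, since $\cD_R\to\cD_{R_0}$ is surjective,
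\begin{equation}\label{eq-reduction}
\text{the image of $L_\alpha(f)$ in $R_0[f_0^{-1}]$ is $L_\alpha(f_0)$.}
\end{equation}

\begin{proposition}\label{prop-criterion}
For $\alpha\in\Z_p$ we have $\Ann_V(N_f)_\alpha=V\cap L_\alpha(f)$. In particular, $\alpha$ is a root of $f$ if and only if $1\notin L_\alpha(f)$.
\end{proposition}

\begin{proof}
The expansion \eqref{eq-series} makes $R[t,f^{-1},(f-t)^{-1}]$ a subring of $R[f^{-1}][[t]]$, so $H_f$ embeds in the module of power series modulo polynomials. An operator in $\cE$ still acts on this subring by formula \eqref{eq-action}. Indeed, the operator and the formula agree on $R[t]$, and both are $S_q[t^q]$-linear for some $q$. They therefore agree on fractions whose denominator is a power of $(f(f-t))^{qp^m}$, an element of $S_q[t^q]$ by Lemma~\ref{lemma-level}(i) for $R[t]$.

For a ball $U$ around $\alpha$, let $\chi_U\in C\setminus\fm_\alpha$ be its characteristic function. Every element of $C\setminus\fm_\alpha$ divides some $\chi_U$. Since $C$ is central and $\delta$ generates $N_f$, an element $c\in V$ kills $(N_f)_\alpha$ if and only if $c\chi_U\delta\in\cE f\delta$ for some $U$. After shrinking $U$, we may take the element of $\cE$ in question to be $\chi_UP$ with $P\in\cD_R$. Now $\chi_UP\cdot f\delta-c\chi_U\delta$ is the class of
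\[
\sum_{s<0,\ s\in U}\bigl(P(f^{s+1})-cf^s\bigr)\,t^{-1-s}.
\]
This class is zero if and only if $P(f^{s+1})=cf^s$ for all but finitely many negative integers $s\in U$. By \eqref{eq-periodic}, that happens if and only if the equation holds for all integers $s\in U$.
\end{proof}

\begin{corollary}\label{cor-compose}
Let $k\geq0$. If none of $\alpha,\alpha-1,\dots,\alpha-k$ is a root of $f$, then some $P\in\cD_R$ satisfies $P(f^{s+1})=f^{s-k}$ for $s$ near $\alpha$. In other words, $f^{-k}\in L_\alpha(f)$.
\end{corollary}

\begin{proof}
For $0\leq j\leq k$, Proposition~\ref{prop-criterion} gives $P_j\in\cD_R$ with $P_j(f^{s-j+1})=f^{s-j}$ for $s$ near $\alpha$. Take $P := P_k\cdots P_0$.
\end{proof}

\section{Properties of the roots}

\subsection{Finiteness}

We bound the number of residue classes that can contain a root.

\begin{proposition}\label{prop-finite}
The set $\BSR(f)$ is finite.
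\end{proposition}

\begin{proof}
Let $d := \deg f$ and fix $q$. Let $W\sq S_q$ be the $V$-module of polynomials of degree at most $dp^m$ in the variables $x_1^q,\dots,x_n^q$. Its length $K$ is finite and does not depend on $q$. The submodules $W_a := W\cap\cD_q\cdot f^a$, for $a\geq0$, form a descending chain, so $W_a\neq W_{a+1}$ for at most $K$ values of $a$.

Let $0\leq a<qp^m$. As $\deg f^a\leq dqp^m$, all the coordinates $\pi_\mu(f^a)$ lie in $W_a$. If $W_a=W_{a+1}$, then
\[
f^a=\sum_\mu x^\mu\,\pi_\mu(f^a)\in\cD_q\cdot f^{a+1},
\]
and by \eqref{eq-periodic} and Proposition~\ref{prop-criterion} no root is congruent to $a$ modulo $qp^m$. The roots thus occupy at most $K$ classes modulo $qp^m$. Since $q$ is arbitrary, there are at most $K$ roots.
\end{proof}

\subsection{Rationality and negativity over a field}

For perfect fields the next statement is due to Bitoun \cite{Bit18}, who deduced it from the rationality of $F$-jumping numbers.

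\begin{proposition}\label{prop-field}
If $V$ is a field, then $\BSR(f)\sq\Z_{(p)}\cap[-1,0)$.
\end{proposition}

\begin{proof}
The ring $R$ has a basis containing $1$ over its subring of $p$-th powers. The $p$-th root of the coordinate at $1$ is an additive map $\sigma\colon R\to R$ with $\sigma(1)=1$ and $\sigma(h^pg)=h\sigma(g)$.

Let $\alpha$ be a root. We claim that $p\alpha+i$ is a root for some $0\leq i<p$. If not, Corollary~\ref{cor-compose}, applied at $p\alpha+p-1$ with $k=p-1$, gives an operator $P$, say in $\cD_q$, with $P(f^{ps+p})=f^{ps}$ for $s$ near $\alpha$. The map
\[
P'\colon R\to R,\qquad P'(g) := \sigma\bigl(P(g^p)\bigr),
\]
is again $S_q$-linear. It satisfies $P'(f^{s+1})=f^s$ for nonnegative $s$ near $\alpha$, hence for all $s$ near $\alpha$ by \eqref{eq-periodic}. This contradicts Proposition~\ref{prop-criterion} and proves the claim.

Choose such an $i=i(\alpha)$ for each root. The self-map $\alpha\mapsto p\alpha+i(\alpha)$ of $\BSR(f)$ is injective, because deleting the lowest $p$-adic digit recovers $\alpha$. By Proposition~\ref{prop-finite}, its $e$-th iterate is the identity for some $e\geq1$. Each root therefore satisfies $\alpha=p^e\alpha+j$ for an integer $0\leq j\leq p^e-1$, and so
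\[
\alpha=-\frac{j}{p^e-1}\in\Z_{(p)}\cap[-1,0].
\]

It remains to exclude $0$. For $q>\deg f$ the $\pi_\mu(f)$ are the coefficients of $f$, so a scalar multiple of some $\pi_\mu$ sends $f$ to $1$. By \eqref{eq-periodic} we get $1\in L_0(f)$.
\end{proof}

\subsection{Negative and positive roots}

We return to an arbitrary $V$ and compare $f$ with $f_0$.

\begin{proposition}\label{prop-sandwich}
We have $\BSR(f_0)\sq\BSR(f)\sq\BSR(f_0)+\Z_{\geq0}$.
\end{proposition}

\begin{proof}
If $1\in L_\alpha(f)$, then $1\in L_\alpha(f_0)$ by \eqref{eq-reduction}. This gives the first inclusion.

For the second, suppose that $\alpha\in\Z_p$ is not in $\BSR(f_0)+\Z_{\geq0}$. By Corollary~\ref{cor-compose}, the $R_0$-module $L_\alpha(f_0)$ contains every $f_0^{-k}$, so it is all of $R_0[f_0^{-1}]$. By \eqref{eq-reduction}, the quotient $M := R[f^{-1}]/L_\alpha(f)$ then satisfies $M=\fm M=\dots=\fm^{m+1}M=0$. Hence $1\in L_\alpha(f)$, and $\alpha$ is not a root of $f$.
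\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Part (i) is Proposition~\ref{prop-finite}, and (iv) follows by adding $\Z$ to the three sets in Proposition~\ref{prop-sandwich}. By Propositions~\ref{prop-field} and~\ref{prop-sandwich}, every root of $f_0$ is a negative root of $f$, and every root of $f$ has the form $\beta+k$ with $\beta\in\BSR(f_0)\sq\Z_{(p)}\cap[-1,0)$ and $k\in\Z_{\geq0}$. Such a number lies in $\Z_{(p)}$, and it is negative only if $k=0$. This proves (ii) and (iii).
\end{proof}

The case $k>0$ does occur: for odd $p$, the polynomial $x_1^2+px_2$ over $\Z/p^2$ has the root $1/2$ \cite[Example 4.14]{BQG25}.

\subsection{Strength and characteristic zero}

The \emph{strength} $\str(\alpha,f)$ is the least $k\geq0$ such that $\fm_\alpha^k$ kills $(N_f)_\alpha$. A function $\phi\in C$ acts on $(N_f)_\alpha$ as the scalar $\phi(\alpha)$, because $\chi_U\cdot(\phi-\phi(\alpha))=0$ for small $U$. Proposition~\ref{prop-criterion} therefore gives
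\begin{equation}\label{eq-strength}
\str(\alpha,f)=\min\{k\geq0\mid\fm^k\sq L_\alpha(f)\}.
\end{equation}

Now let $f\in\Z[x_1,\dots,x_n]$ be nonzero, and fix a solution of \eqref{eq-classical} with $b=b_f$. Applying a $\Q$-linear retraction $\C\to\Q$ to its coefficients gives another solution, with the same $b$ by minimality. So we may assume that all the coefficients are rational. Let $p$ be a prime that divides neither their denominators nor $f$, and let $f_m$ be the reduction of $f$ modulo $p^{m+1}$. We conclude as in \cite[Section 4.4]{BQG25}.

\begin{corollary}[\textit{cf.} {\cite[Theorem 1.5]{BQG25}}]\label{cor-strength}
For $\alpha\in\Z_{(p)}$, the sequence $(\str(\alpha,f_m))_{m\geq0}$ is nondecreasing and is bounded above by the $p$-adic valuation of $b_f(\alpha)$. If it is unbounded, then $b_f(\alpha)=0$.
\end{corollary}

\begin{proof}
Reduction maps $L_\alpha(f_{m+1})$ into $L_\alpha(f_m)$, so the sequence is nondecreasing by \eqref{eq-strength}. For integers $s\equiv\alpha$ modulo $p^{m+1}$, equation \eqref{eq-classical} reduces to $P(\alpha)f_m^{s+1}=b_f(\alpha)f_m^s$. Thus $b_f(\alpha)\in L_\alpha(f_m)$, and \eqref{eq-strength} gives the bound.
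\end{proof}

\end{document}
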